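\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[round]{natbib}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\E}{{\mathbb{E}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\WW}{{\mathcal{W}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\HH}{{\mathbf{H}}}
\newcommand{\one}{{\mathbf{1}}}

\begin{document}

\title[Online Selection and the GUE]
{Online Selection of Several Increasing Subsequences and the Gaussian Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision maker inspects $n$ independent uniform random variables one at a time and selects, without recall, as many as possible, subject to the condition that the selected values form a union of $r$ increasing subsequences. We show that the optimal expected number of selections is
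$r\sqrt{2n}-\frac{1}{12}r^2\log(n/r^2)+O(r^2)$, uniformly for $1\le r\le \sqrt n$.
For fixed $r$, we show that the $r$ subsequences built by the optimal policy converge, after rescaling, to the eigenvalues of an $r\times r$ Hermitian Brownian bridge. Thus the Gaussian unitary ensemble and the Tracy--Widom law arise in the online theory of increasing subsequences, as they do in the offline theory.
\end{abstract}

\maketitle

\section{Unions of Increasing Subsequences and Online Selection}

Let $X_1,X_2,\ldots,X_n$ be independent and uniformly distributed on $[0,1]$, and let
$$
L_{n,r}=\max\{|J| : (X_j)_{j\in J}\text{ is a union of $r$ increasing subsequences}\}.
$$
By the theorem of \citet{Gre74}, $L_{n,r}$ is the total length of the first $r$ rows of a Plancherel random partition, and the main results about the longest increasing subsequence $L_{n,1}$ are parts of results about this whole family. \citet{LS77} and \citet{VK77} found the limit of $L_{n,r}/n$ when $r$ is proportional to $\sqrt n$. \citet{BDJ99} proved that $L_{n,1}$ fluctuates like the largest eigenvalue in the Gaussian unitary ensemble (GUE), and \citet{Oko00}, \citet{BOO00}, and \citet{Joh01} showed that the first $r$ rows fluctuate like the $r$ largest eigenvalues.

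In the online theory, each $X_j$ must be accepted or rejected at the moment it is seen. For a single subsequence, \citet{SS81} showed that the optimal expected length is asymptotic to $\sqrt{2n}$, and \citet{AMS16} studied the dual problem of reaching a given length in the least expected time. For Poisson arrivals, \citet{Sek18} and \citet{GS21a} found the second term $-\frac1{12}\log n$ of the mean, and \citet{GS21b} showed that the selected values follow a Brownian bridge. The length is asymptotically normal \citep{BD04,ANS15}. These limit laws are Gaussian, and they give no hint of random matrices.

We study the online counterpart of $L_{n,r}$. The decision maker keeps $r$ increasing \emph{piles}, whose tops start at $0$, and an accepted value is placed on the pile with the highest top below it. As we recall in Section \ref{sec:value}, this rule can place any union of $r$ increasing subsequences, that is, any sequence with no decreasing subsequence of length $r+1$. We let $\ell_r(n)$ be the maximum, over all online policies, of the expected number of accepted values.

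\begin{Theorem}\label{thm:mean}
There is an absolute constant $C$ such that, for all $1\le r\le \sqrt n$,
\begin{equation}\label{eq:mean}
\Big|\,\ell_r(n)-r\sqrt{2n}+\frac{r^2}{12}\log\frac{n}{r^2}\,\Big|\le Cr^2 .
\end{equation}
\end{Theorem}

This gives the first two terms of $\ell_r(n)$ whenever $r=o(\sqrt n)$. In the regime $r=\alpha\sqrt n$ of the offline limit shape, it gives
$\ell_r(n)/n=\sqrt2\,\alpha-\frac16\alpha^2\log(1/\alpha)+O(\alpha^2)$.

If the piles drew from separate samples, the coefficient of $-\frac1{12}\log n$ would be $r$. The actual coefficient $r^2$ is the real dimension of the space of $r\times r$ Hermitian matrices, and the next theorem accounts for this. Let $\{\HH(s):0\le s\le 1\}$ be a standard Brownian bridge from $0$ to $0$ in that space, with the inner product $\operatorname{Tr}(HH')$, and let $\lambda_1(s)\le\cdots\le\lambda_r(s)$ be its eigenvalues. Let $M_1(j)\le\cdots\le M_r(j)$ be the tops of the piles after $j$ observations, and let $N_i$ be the final size of pile $i$.

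\begin{Theorem}\label{thm:dyson}
The optimal policy is unique up to null events. Under this policy, for fixed $r$ and $n\to\infty$, one has
\begin{equation}\label{eq:dyson}
\Big(\frac{\sqrt3}{2}(2n)^{1/4}\{M_i(\lfloor ns\rfloor)-s\}\Big)_{1\le i\le r}
\Longrightarrow \big(\lambda_i(s)\big)_{1\le i\le r}
\end{equation}
as processes on $[0,1]$ with the uniform topology. Moreover, the variables
\begin{equation}\label{eq:clt}
\sqrt3\,(2n)^{-1/4}\{N_i-\sqrt{2n}\},\qquad 1\le i\le r,
\end{equation}
converge jointly in distribution to independent standard normal variables.
\end{Theorem}

At a fixed time $0<s<1$, the limit in \eqref{eq:dyson} is $\sqrt{s(1-s)}$ times a GUE spectrum. It follows from \citet{TW94} that, if first $n\to\infty$ and then $r\to\infty$, the variable
$$
r^{1/6}\bigg[\frac{\sqrt3\,(2n)^{1/4}\{M_r(\lfloor ns\rfloor)-s\}}{2\sqrt{s(1-s)}}-2\sqrt r\bigg]
$$
converges to the Tracy--Widom law. In the offline problem, random matrices describe the lengths of the subsequences. In the online problem they describe the positions, and the lengths are asymptotically independent.

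In Section \ref{sec:value} we prove that the value function is concave. Sections \ref{sec:upper} and \ref{sec:lower} give the two halves of Theorem \ref{thm:mean}, in forms that also apply at intermediate times. In Section \ref{sec:thresholds} these bounds and a Liouville argument determine the asymptotics of the optimal thresholds, and in Section \ref{sec:limit} we deduce Theorem \ref{thm:dyson}. Section \ref{sec:end} discusses related work and some remaining questions.

Through Section \ref{sec:lower}, the constants $C$ and those implied by $O(\cdot)$ are absolute unless we say otherwise. After that they may depend on $r$.

\section{The Value Function: Concavity and Thresholds}\label{sec:value}

We set
$$
T=\sqrt{2n}\quad\text{and}\quad h=2/T=T/n,
$$
and we multiply the observations by $T/2$, so that they have density $h$ on $[0,T/2]$. Each observation takes $h$ units of time. The tops of the piles form a point of
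$$
\CC=\overline{\WW}\cap[0,T/2]^r,\quad\text{where}\quad \WW=\{x\in\R^r:x_1<\cdots<x_r\}.
$$
Put $x_{r+1}=T/2$ and $g_i=x_{i+1}-x_i$. Accepting the value $x_i+u$ with $0<u<g_i$ moves $x$ to $x+ue_i$, where $e_i$ is the $i$th unit vector.

This placement rule loses nothing. If $\nu(a)$ counts the tops that are at most $a$, then placing $\xi$ on any pile leaves $\nu(a)$ unchanged for $a\ge\xi$, and makes it at most $\min\{\nu(a),\nu(\xi)-1\}$ for $a<\xi$. Our rule attains this bound, so by induction it keeps the ordered tops as low as possible. Hence a sequence can be placed from the state $x$ exactly when it splits into $r$ increasing subsequences, the $i$th of which lies above $x_i$.

Let $V_m(x)$ be the optimal expected number of selections from $m$ further observations. Then $V_0=0$ and, for all $m\ge0$,
\begin{equation}\label{eq:bellman}
V_{m+1}(x)=V_m(x)+h\sum_{i=1}^r\int_0^{g_i}\{1+V_m(x+ue_i)-V_m(x)\}_+\,du .
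\end{equation}
As usual, randomized policies do no better. We also use the centered value
$$
U_m(x)=V_m(x)-\sum_i(T/2-x_i)-rmh/2,
$$
for which $U_n(0)=\ell_r(n)-rT$ and
\begin{equation}\label{eq:bellmanU}
U_{m+1}(x)=U_m(x)+h\sum_{i}\Big[\int_0^{g_i}\{1-u+U_m(x+ue_i)-U_m(x)\}_+\,du-\frac12\Big].
\end{equation}
Since $h\sum_i g_i\le1$, the right side of \eqref{eq:bellmanU} is nondecreasing in each of the values $U_m(x)$ and $U_m(x+ue_i)$.

\begin{Lemma}[Elementary Bounds]\label{lm:basic}
One has $U_m\le0$, and $V_m\le V_{m+1}\le(1+1/m)V_m$ for $m\ge1$. If $x\le x'$ coordinatewise, then
$0\le V_m(x)-V_m(x')\le mh\|x-x'\|_1$.
\end{Lemma}

\begin{proof}
The first bound follows by induction from \eqref{eq:bellmanU}, and $V_m\le V_{m+1}$ is clear. Given $m$ observations, one can insert a simulated one at a uniformly random position and follow the optimal policy for $m+1$. The real selections then have mean $mV_{m+1}/(m+1)$. Finally, a policy for $x'$ is feasible from $x$, and a policy for $x$ becomes feasible from $x'$ when one discards the values in $\bigcup_i(x_i,x_i']$.
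\end{proof}

For $r=1$ the next lemma is due to \citet{ANS15}. Our proof uses level sets, as in the usual proof of the Pr\'ekopa--Leindler inequality.

\begin{Lemma}[Concavity]\label{lm:concave}
Each $V_m$ is concave on $\CC$.
\end{Lemma}

\begin{proof}
Suppose that $V_m$ is concave, and for $a\ge0$ set
$$
\theta_i(x,a)=\max\{u\in[0,g_i(x)]:V_m(x+ue_i)\ge V_m(x)-a\}.
$$
The $i$th integral in \eqref{eq:bellman} equals $\int_0^1\theta_i(x,a)\,da$. Given $x$ and $x'$ with midpoint $\bar x$, let $e=V_m(\bar x)-\frac12\{V_m(x)+V_m(x')\}\ge0$, and let $\bar\theta_i(a)$ be the average of $\theta_i(x,a)$ and $\theta_i(x',a)$. Concavity at the midpoint of $x+\theta_i(x,a)e_i$ and $x'+\theta_i(x',a)e_i$ gives $\theta_i(\bar x,a+e)\ge\bar\theta_i(a)$. Therefore
$$
\int_0^1\theta_i(\bar x,a)\,da\ge\int_0^{(1-e)_+}\bar\theta_i(a)\,da\ge\int_0^1\bar\theta_i(a)\,da-e\,g_i(\bar x).
$$
By \eqref{eq:bellman}, we get $V_{m+1}(\bar x)-\frac12\{V_{m+1}(x)+V_{m+1}(x')\}\ge e\{1-h\sum_ig_i(\bar x)\}\ge0$. Since $V_{m+1}$ is continuous, it is concave.
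\end{proof}

The function $u\mapsto V_m(x)-V_m(x+ue_i)$ is convex and vanishes at $0$, so it takes the value $1$ at most once. The optimal policy is therefore unique up to null events. When $m$ observations will follow the present one, it accepts exactly the values in the windows $(x_i,x_i+\theta_i(x,1)]$. We call the numbers $\theta_i(x,1)$ the \emph{optimal thresholds}.

\subsection*{\sc A Heuristic Guide}

If all thresholds are near $1$, then the piles rise at speed about $1/2$. When the remaining time is $t$, it is thus natural to write
$$
y=x-\tfrac12(T-t)\one,\quad\text{where }\one=(1,\ldots,1).
$$
If the piles are far apart, formal expansion of \eqref{eq:bellmanU} in these coordinates gives $\partial_tU=\frac16\nabla^2U+\frac12|\nabla U|^2$, so $e^{3U}$ solves the heat equation. Nearby piles compete for the same observations, which suggests that $e^{3U}$ should vanish on the boundary of $\WW$. With $\Delta(y)=\prod_{i<j}(y_j-y_i)$, this leads to the solution
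\begin{equation}\label{eq:W}
W(t,y)=\frac13\log\Delta(y)-\frac{|y|^2}{2t}-\frac{r^2}{6}\log t .
\end{equation}
The next three sections justify this approximation.

\section{Upper Bound for the Mean}\label{sec:upper}

To get errors that are uniform in $r$, we need some exact cancellations. For $z\in\WW$ we put $d_i=z_{i+1}-z_i$ for $i<r$, and
$$
F_i=\sum_{j\ne i}\frac1{z_i-z_j},\qquad A_i=\sum_{j\ne i}\frac1{(z_i-z_j)^2},\qquad B_i=\sum_{j\ne i}\frac1{(z_i-z_j)^3}.
$$
We write $w[a,b]$ and $w[a,b,c]$ for the divided differences of a function $w$.

\begin{Lemma}[Vandermonde Sums]\label{lm:sums}
For any function $w$ one has
\begin{equation}\label{eq:divided}
\sum_iw(z_i)F_i=\sum_{i<j}w[z_i,z_j],\qquad
\sum_iw(z_i)(F_i^2-A_i)=2\sum_{i<j<l}w[z_i,z_j,z_l].
\end{equation}
In particular, $\sum F_i=0$, $\sum z_iF_i=\binom r2$, and $\sum F_i^2=\sum A_i$. Moreover, $\sum B_i=0$ and $\sum F_i^3=3\sum F_iA_i$, and for $1\le q\le2$,
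\begin{equation}\label{eq:F4}
\sum_iA_i^q\le C\sum_id_i^{-2q},\qquad \sum_iF_i^4\le C\sum_id_i^{-4}.
\end{equation}
\end{Lemma}

\begin{proof}
Grouping terms by pairs and by triples gives \eqref{eq:divided} and $\sum B_i=0$. Jensen's inequality gives $(z_{i+k}-z_i)^{-2}\le k^{-3}\sum_{l=0}^{k-1}d_{i+l}^{-2}$, and Minkowski's inequality then gives the first bound of \eqref{eq:F4}.

Next, let $R(\zeta)=\sum_j(\zeta-z_j)^{-1}$ and $E_i=\sum_{j\ne i}(z_i-z_j)^{-4}$, so that
$$
R(z_i+\zeta)=\zeta^{-1}+F_i-A_i\zeta+B_i\zeta^2-E_i\zeta^3+\cdots.
$$
The residues of $R^4$ sum to zero, and so do those of $R^5$. This says that
$$
\sum_i(F_i^3-3F_iA_i+B_i)=0=\sum_i(F_i^4-6F_i^2A_i+2A_i^2+4F_iB_i-E_i).
$$
Since $|B_i|\le A_i^{3/2}$ and $E_i\le A_i^2$, the second identity and Young's inequality give $\sum F_i^4\le C\sum A_i^2$.
\end{proof}

We now modify \eqref{eq:W} so that it serves as a supersolution. Take $0<\delta\le1/8$ and $K\ge8$. For $t\ge0$ and $x\in\overline\WW$, set
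\begin{equation}\label{eq:z}
\tau=t+6r,\qquad z_i=x_i-\tfrac12(T-t)+Ki,
\end{equation}
so that $d_i\ge K$. With $\phi(v)=\delta|v|-\delta^2\log(1+|v|/\delta)$, we define
$$
\Psi(t,x)=\frac13\log\Delta(z)+Q(z)-\sum_i\tau\phi(z_i/\tau),\quad\text{where}\quad Q(z)=-K\sum_id_i^{-2}.
$$
The same formula defines $\Psi(t,x+ue_i)$ for $0\le u\le2$, and we put
$$
G_i(u)=1-u+\Psi(t,x+ue_i)-\Psi(t,x),\qquad I_i=\int_0^2G_i(u)_+\,du .
$$
Finally, we let $w(a)=-\phi'(a/\tau)$ and $w_i=w(z_i)$. Direct calculation gives
\begin{equation}\label{eq:w}
|w|\le\delta,\qquad w'=-\frac1\tau\Big(1-\frac{|w|}\delta\Big)^2,\qquad \operatorname{Lip}(w')\le\frac2{\delta\tau^2}.
\end{equation}

\begin{Lemma}[One-Step Inequality]\label{lm:onestep}
There are absolute constants $\delta$, $K_0$, and $C$ such that for $K\ge K_0$, $0\le t\le T$, and $x\in\overline\WW$,
\begin{multline}\label{eq:onestep}
\sum_i\Big(I_i-\frac12\Big)-\frac{\Psi(t+h,x)-\Psi(t,x)}h\\
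\le-\frac{r^2}{6\tau}+Cr\Big(\frac r\tau\Big)^{3/2}-\frac K2\sum_id_i^{-4}-\sum_i|w_i|^3 .
\end{multline}
\end{Lemma}

\begin{proof}
Until the last step, the constants do not depend on $\delta$ or $K$. Write $w_i'=w'(z_i)$ and
\begin{equation}\label{eq:pkappa}
p_i=\tfrac13F_i+w_i,\qquad a_i=-\tfrac16A_i+\tfrac12w_i',\qquad \kappa_i=|F_i|+A_i^{1/2}+|w_i|+\tau^{-1/2}.
\end{equation}
Since $d_i\ge K$, the partial derivatives of $Q$ satisfy $|Q_i|\le2A_i$, $|Q_{ii}|\le6A_i^{3/2}$, and $|Q_{iii}|\le CA_i^2$. For $0\le u\le2$, Taylor's formula gives
$$
G_i(u)=1-u+(p_i+Q_i)u+(a_i+\tfrac12Q_{ii})u^2+\tfrac19B_iu^3+O(A_i^2+\delta^{-1}\tau^{-2}).
$$
Whenever $c_j=O(\kappa^j)$ for $j=1,2,3$, one has
$$
\int_0^2(1-u+c_1u+c_2u^2+c_3u^3)_+\,du=\frac{1+c_1+c_1^2+c_1^3}2+\frac{c_2}3+c_1c_2+\frac{c_3}4+O(\kappa^4).
$$
This is trivial if $\kappa$ is bounded below. For small $\kappa$, one integrates the polynomial up to $1/(1-c_1)$, which is within $O(\kappa^2)$ of its root. Hence
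\begin{multline}\label{eq:Iexpand}
I_i-\tfrac12=\tfrac12(p_i+Q_i)+\big(\tfrac12p_i^2+\tfrac13a_i\big)+\big(\tfrac12p_i^3+p_ia_i+\tfrac1{36}B_i\big)\\
+\big(p_iQ_i+\tfrac16Q_{ii}\big)+O(\kappa_i^4+\delta^{-1}\tau^{-2}).
\end{multline}

For the time increment, note that
$$
v\phi'(v)-\phi(v)=\int_0^{|\phi'(v)|}\frac{a\,da}{1-a/\delta}\ge\frac{\phi'(v)^2}2+\frac{|\phi'(v)|^3}{3\delta}.
$$
With $v=z_i/\tau$, the second $t$-derivative of $\tau\phi(z_i/\tau)$ is $\tau^{-1}\phi''(v)(\frac12-v)^2\le1/\tau$. Since $h\le14/\tau$, we find
\begin{equation}\label{eq:time}
\frac{\Psi(t+h,x)-\Psi(t,x)}h\ge\sum_i\Big\{\frac{p_i+Q_i}2+\frac{w_i^2}2+\frac{|w_i|^3}{3\delta}\Big\}-\frac{Cr}{\tau^2}.
\end{equation}

We now sum the groups in \eqref{eq:Iexpand} with the help of Lemma \ref{lm:sums}. By \eqref{eq:w} and the monotonicity of $w$, the quadratic terms satisfy
$$
\sum_i\Big(\frac{p_i^2-w_i^2}2+\frac{a_i}3\Big)=\frac13\sum_{i<j}w[z_i,z_j]+\frac16\sum_iw_i'
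\le-\frac{r^2}{6\tau}+\frac{Cr}{\delta\tau}\sum_i|w_i| .
$$
For the cubic terms, we have
$$
\frac{p_i^3}2+p_ia_i=\frac{F_i^3-3F_iA_i}{54}+\frac{w_i(F_i^2-A_i)}6+\frac{w_i^2F_i}2+\frac{w_i'F_i}6+\frac{w_i^3+w_iw_i'}2 .
$$
The first fraction sums to zero, as do the $B_i$. Applying \eqref{eq:divided} to $w$, $w^2$, and $w'$, we see that the remaining terms sum to at most
$$
\frac{Cr^3}{\delta\tau^2}+\frac{Cr}\tau\sum_i|w_i|+\frac12\sum_i|w_i|^3 .
$$
For the terms that involve $Q$, we use $F_{i+1}-F_i\le2/d_i$ and $w_{i+1}\le w_i$ to get
$$
\sum_i\big(p_iQ_i+\tfrac16Q_{ii}\big)=2K\sum_i\frac{p_{i+1}-p_i}{d_i^3}-2K\sum_id_i^{-4}\le-\frac{2K}3\sum_id_i^{-4}.
$$
Lastly, \eqref{eq:F4} gives $\sum\kappa_i^4\le C(\sum d_i^{-4}+\sum|w_i|^3+r\tau^{-2})$.

The left side of \eqref{eq:onestep} is therefore at most
$$
-\frac{r^2}{6\tau}+\frac{Cr^3}{\delta\tau^2}+\frac{Cr}{\delta\tau}\sum_i|w_i|-\Big(\frac1{3\delta}-C\Big)\sum_i|w_i|^3-\Big(\frac{2K}3-C\Big)\sum_id_i^{-4}.
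$$
We take $\delta$ small and $K_0$ large. The lemma then follows from $r\le\tau$ and the bound $C(r/\tau)|w_i|\le\frac16|w_i|^3+C'(r/\tau)^{3/2}$.
\end{proof}

Lemma \ref{lm:onestep} accounts only for jumps of size at most $2$. For large $r$, longer jumps can be profitable for $\Psi$, since $F_i$ can have order $\log r$. We exclude them by doubling the variables, a device from the theory of viscosity solutions \citep{CIL92}.

\begin{Proposition}[Pointwise Upper Bound]\label{prop:upper}
There are absolute constants $K$ and $C$ such that for $0\le m\le n$, $t=mh$, and $x\in\CC$,
\begin{equation}\label{eq:upper}
U_m(x)\le\frac13\log\frac{\Delta(z)}{\Delta(1,\ldots,r)}-\sum_i\tau\phi(z_i/\tau)-\frac{r^2}6\log\frac\tau r+Cr^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Define
$$
\Gamma_m=\max\big\{U_m(x)-\tfrac12\|x-x'\|_1-\Psi(mh,x'):x\in\CC,\ x'\in\overline\WW\big\}.
$$
The maximum is attained because $\Delta(z)\ge1$ and $\phi(v)\le|v|/8$. Let $(x,x')$ attain $\Gamma_{m+1}$, let $t=mh$, and evaluate $F_i$, $d_i$, and $I_i$ at $(t,x')$. Note that $F_i$ and $d_i$ do not depend on $t$.

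We first bound the number $N$ of indices with $x_i\ne x_i'$. Within a maximal block of indices on which $x'$ is constant, those with $x_i>x_i'$ form a final segment $J$. We may raise these coordinates of $x'$ slightly without leaving $\overline\WW$, so maximality gives $\sum_{i\in J}\partial_i\Psi(t+h,x')\ge|J|/2$. Since $|w_i|\le1/8$ and $|Q_i|\le1/8$, we have $\sum_JF_i\ge\frac34|J|$, and hence $|J|\le C\sum_JF_i^4$. The initial segment on which $x_i<x_i'$ is treated in the same way. By \eqref{eq:F4}, we conclude that $N\le C\sum d_i^{-4}$.

Now put $\Theta=\Gamma_m+\frac12\|x-x'\|_1+\Psi(t,x')$. By the definition of $\Gamma_m$,
$$
U_m(x+ue_i)\le\Theta+u/2\qquad\text{for }0\le u\le g_i(x).
$$
Call $i$ \emph{regular} if $x_i=x_i'$ and, when $i<r$, also $x_{i+1}=x'_{i+1}$. For regular $i$ the point $x'+ue_i$ lies in $\overline\WW$, so we also have
$$
U_m(x+ue_i)\le\Theta+\Psi(t,x'+ue_i)-\Psi(t,x').
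$$
We substitute these bounds and $U_m(x)\le\Theta$ into the monotone recursion \eqref{eq:bellmanU}. Every integrand then vanishes for $u>2$. Every integral is at most $1$, and for regular $i$ it is at most $I_i$. At most $2N$ indices are not regular, so
$$
U_{m+1}(x)\le\Theta+h\sum_i(I_i-\tfrac12)+2hN .
$$
If $K$ is a large absolute constant, then Lemma \ref{lm:onestep} gives
$$
\Gamma_{m+1}-\Gamma_m\le h\{-r^2/(6\tau)+Cr(r/\tau)^{3/2}\},
$$
and summation gives $\Gamma_m\le\Gamma_0-\frac16r^2\log(\tau/r)+Cr^2$.

To bound $\Gamma_0$, we put $y'=x'-\frac T2\one$. We have $U_0(x)-\frac12\|x-x'\|_1\le-\frac12\|y'\|_1$ and
$$
-\Psi(0,x')\le-\tfrac13\log\Delta(1,\ldots,r)+\delta\|y'\|_1+Cr^2 .
$$
Thus $\Gamma_0\le-\frac13\log\Delta(1,\ldots,r)+Cr^2$. Since $U_m(x)\le\Gamma_m+\Psi(mh,x)$ and $Q\le0$, we obtain \eqref{eq:upper}.
\end{proof}

For $m=n$ and $x=0$ we have $z_i=Ki$, so \eqref{eq:upper} gives $\ell_r(n)\le rT-\frac16r^2\log(T/r)+Cr^2$. This is the upper half of \eqref{eq:mean}.

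\section{Lower Bound for the Mean}\label{sec:lower}

Here we prescribe a GUE law for the piles at every time, choose thresholds that transport mass upward no faster than these laws require, and integrate the Bellman equation against the laws.

Let $Z$ have density proportional to $\Delta(z)^2e^{-|z|^2/2}$ on $\WW$. We use the following standard facts \citep[Chapter 3]{AGZ10}. The moments include $\E\sum Z_i^2=r^2$ and $\E\sum Z_i^4=2r^3+r$. The two-point intensity is
$$
\rho_2(a,b)=|\varphi(a)|^2|\varphi(b)|^2-\{\varphi(a)\cdot\varphi(b)\}^2,
$$
where $\varphi=(\varphi_0,\ldots,\varphi_{r-1})$ lists the orthonormal Hermite functions, for which $\int(\varphi_k')^2=(2k+1)/4$. We also use the bound of \citet[Section 3]{HT03},
\begin{equation}\label{eq:tail}
\P(\|Z\|_\infty>2\sqrt r+u)\le2re^{-u^2/2}\qquad\text{for }u\ge0 .
\end{equation}

\begin{Lemma}[GUE Moments]\label{lm:gue}
When $F_i$ and $A_i$ are evaluated at $Z$, one has
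$$
\E\sum_iF_i^2=\binom r2\quad\text{and}\quad \E\sum_i\big(|F_i|+A_i^{1/2}+|Z_i|+1\big)^{5/2}\le Cr^{9/4}.
$$
\end{Lemma}

\begin{proof}
The logarithmic derivative of the density in the $i$th coordinate is $b_i=2F_i-Z_i$, and $\partial_ib_i=-2A_i-1$. The density vanishes quadratically on $\partial\WW$, so the integrations by parts below have no boundary terms. We have $\E(-A_i+b_iF_i)=0$, and summation with Lemma \ref{lm:sums} gives the first formula.

Mehler's formula gives $\sum_{k\ge0}\varphi_k(a)^2q^k\le C(1-q^2)^{-1/2}$ for $0<q<1$. Taking $q=1-1/(2r)$, we get $|\varphi|^2\le C\sqrt r$. Since $\rho_2(a,b)\le|\varphi(a)|^2\min\{|\varphi(b)|^2,|\varphi(b)-\varphi(a)|^2\}$, it follows that
$$
\int\rho_2(a,a+u)\,da\le Cr^{3/2}\min\{1,ru^2\}.
$$
Integration against $u^{-5/2}\,du$ gives $\E\sum d_i^{-5/2}\le Cr^{9/4}$, and \eqref{eq:F4} gives the same bound for $\E\sum A_i^{5/4}$. The fourth moment gives it for $\E\sum|Z_i|^{5/2}$. Finally, $\E|b_i|^{5/2}=\frac32\E[|b_i|^{1/2}(2A_i+1)]$, so H\"older's inequality gives $\E|b_i|^{5/2}\le C\E(A_i+1)^{5/4}$. This controls the $F_i$.
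\end{proof}

For $0\le t\le T$ we keep $\tau=t+6r$, and we set
$$
\bar\tau=T-t+6r,\qquad S=S(t)=\frac{\tau\bar\tau}{3(\tau+\bar\tau)},\qquad \gamma=-\frac{S'}{2S}=\frac12\Big(\frac1{\bar\tau}-\frac1\tau\Big).
$$
Thus $S\ge\frac16\min\{\tau,\bar\tau\}\ge r$ and $|\gamma|\le1/(6S)$. Let $\mu=\mu_t$ be the density of
$$
x(t)=\tfrac12(T-t)\one+y,\quad\text{where }y=\sqrt S\,Z .
$$
As the remaining time decreases, $x_i(t)$ rises with velocity $\frac12+\gamma y_i$.

\begin{Lemma}[Thresholds with Prescribed Flux]\label{lm:flux}
There are measurable functions $\theta_i=\theta_i(t,x)\in[0,2]$, with $\theta_i\le x_{i+1}-x_i$ for $i<r$, such that on $\WW$
\begin{equation}\label{eq:flux}
J_i(x):=\int_0^2\mu(x-ae_i)\{\theta_i(x-ae_i)-a\}_+\,da\le\big(\tfrac12+\gamma y_i\big)_+\,\mu(x),
\end{equation}
and
\begin{equation}\label{eq:rate}
\E\sum_i\theta_i(x(t))\ge r+\frac{r(r-1)}{12}\frac{S'}S-\frac{r^2}{6\tau}-Cr^{9/4}S^{-5/4}.
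\end{equation}
\end{Lemma}

\begin{proof}
Fix $t$, $i$, and the coordinates other than $x_i$. We evaluate $F_i$ and $A_i$ at $x$, and primes on functions of $x$ denote derivatives in $x_i$. Put
$$
b=\frac{\mu'}\mu=2F_i-\frac{y_i}S,\qquad f=\gamma y_i+\frac b6=\frac{F_i}3-\frac{y_i}\tau,\qquad
q=-\frac{f^2}2+\frac{f'+bf}2-\frac{b'+b^2}{24},
$$
and $k=|F_i|+A_i^{1/2}+|y_i|/S+S^{-1/2}$. For $j=0,1,2$, the $j$th derivatives of $b$ and $f$ are $O(k^{j+1})$. Also $|k'|\le2k^2$, so $1/k$ is Lipschitz. For a large constant $C_0$, and then a small constant $k_0$, we define
$$
\theta_i=1+f+q-C_0k^3\ \text{ if }k\le k_0,\qquad \theta_i=0\ \text{ otherwise}.
$$
When $k\le k_0$, the neighbors of $x_i$ are at distance at least $1/k_0$, so $\theta_i$ has the required range.

We have $J_i(x)=0$ unless $k\le k_0$ somewhere on the segment from $x-2e_i$ to $x$. In that case the segment lies in $\WW$, and $k$ varies on it by a factor of at most $2$. For $0\le a\le2$, with the right sides evaluated at $x$, we then have
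\begin{align*}
\mu(x-ae_i)/\mu(x)&=1-ab+\tfrac12a^2(b'+b^2)+O(k^3),\\
\theta_i(x-ae_i)&\le1+f+q-af'+O(k^3)-\tfrac18C_0k^3 .
\end{align*}
If we omit the terms in $k^3$ and write $\Theta=1+f+q$, the integral for $J_i/\mu$ equals
\begin{multline*}
\frac{\Theta^2}{2(1+f')}-\frac{b\,\Theta^3}{6(1+f')^2}+\frac{(b'+b^2)\Theta^4}{24(1+f')^3}\\
=\frac12+f-\frac b6+q+\frac{f^2}2-\frac{f'+bf}2+\frac{b'+b^2}{24}+O(k^3)=\frac12+\gamma y_i+O(k^3).
\end{multline*}
The derivative of the left side in $\Theta$ is at least $1/2$ near $\Theta=1$. For large $C_0$, the term $-\frac18C_0k^3$ therefore outweighs all of the errors, and \eqref{eq:flux} follows.

Whether or not $k\le k_0$, we have $\theta_i\ge1+f+q-Ck^{5/2}$. Since $\mu(f'+bf)=(\mu f)'$ and $\mu(b'+b^2)=\mu''$, we have $\E q=-\frac12\E f^2$. Restoring the index $i$, we have $\E\sum f_i=0$, and Lemmas \ref{lm:sums} and \ref{lm:gue} give
$$
\E\sum_if_i^2=\frac{r(r-1)}{18S}-\frac{r(r-1)}{3\tau}+\frac{r^2S}{\tau^2}\le-\frac{r(r-1)}6\frac{S'}S+\frac{r^2}{3\tau}.
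$$
Lemma \ref{lm:gue} also gives $\E\sum k_i^{5/2}\le Cr^{9/4}S^{-5/4}$, and this proves \eqref{eq:rate}.
\end{proof}

We extend $V_m$ to $\overline\WW$ by replacing each coordinate with the nearest point of $[0,T/2]$. The extension is Lipschitz and nonincreasing.

\begin{Proposition}[Averaged Lower Bound]\label{prop:lower}
For $1\le m\le n$ and $t=mh$, one has
\begin{equation}\label{eq:lower}
\E V_m(x(t))\ge rt+\frac{r(r-1)}{12}\log\frac{S(t)}{S(0)}-\frac{r^2}6\log\frac\tau r-Cr^2-r\sqrt{2n/m}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\widetilde V(t,x)=\E V_N(x)$, where $N$ is Poisson with mean $t/h$. For $t=mh$, Lemma \ref{lm:basic} gives
$$
\widetilde V(t,x)\le V_m(x)\,\E\max\{1,N/m\}\le V_m(x)+rT/\sqrt m .
$$
It thus suffices to prove \eqref{eq:lower} for $\widetilde V$, without the last term.

We have $\partial_t\widetilde V=h^{-1}\E(V_{N+1}-V_N)$. By \eqref{eq:bellman}, the thresholds of Lemma \ref{lm:flux} satisfy
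$$
\partial_t\widetilde V(t,x)\ge\sum_i\theta_i^\circ+\sum_i\int_0^{\theta_i}\{\widetilde V(t,x+ue_i)-\widetilde V(t,x)\}\,du,
$$
where $\theta_i^\circ$ is the length of $(x_i,x_i+\theta_i)\cap(0,T/2)$. Values of $x_i+u$ outside $(0,T/2)$ do no harm, since the integrand is nonpositive. By Fubini's theorem, the $\mu_t$-mean of the $i$th integral is $\int_\WW J_i\,\partial_i\widetilde V\,dx$. The chain rule, the flux bound \eqref{eq:flux}, and the inequality $\partial_i\widetilde V\le0$ now give, for almost every $t$,
\begin{equation}\label{eq:derivative}
\frac d{dt}\E\widetilde V(t,x(t))\ge\E\sum_i\theta_i-\E\sum_i(\theta_i-\theta_i^\circ)-\E\sum_i\big(\tfrac12+\gamma y_i\big)_-|\partial_i\widetilde V| ,
\end{equation}
where $a_-=\max\{-a,0\}$. We have $\widetilde V(0,\cdot)=0$ and $\int_0^TS^{-5/4}\,dt\le Cr^{-1/4}$. In view of \eqref{eq:rate}, it remains to show that the last two terms of \eqref{eq:derivative} have integrals $O(r^2)$ over $[0,T]$.

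The first of these terms is always at most $2r$. If $\rho=\min\{t,T-t\}\ge256r$, then $S\le\rho$, and all the windows lie in $(0,T/2)$ unless $\|Z\|_\infty\ge\sqrt\rho/4$. By \eqref{eq:tail}, the term is then at most $4r^2e^{-\rho/128}$. Its integral is therefore $O(r^2)$.

For the second term, we claim that $|\partial_i\widetilde V|\le8(S+\|y\|_\infty)$. Lemma \ref{lm:basic} gives $|\partial_i\widetilde V|\le t$, and this suffices if $t\le T/2$ or $y_r\ge T/8$. Otherwise $x_r\le3T/8$. On $\CC$ the function $\widetilde V$ is concave, nonincreasing, and between $0$ and $rT$. Comparison of $x$ with $x+\frac T8\one$ thus gives $\sum_i|\partial_i\widetilde V|\le8r\le8S$ on $\CC\cap\{x_r\le3T/8\}$. The extension inherits this Lipschitz bound, which proves the claim.

Finally, $\frac12+\gamma y_i<0$ requires $\|Z\|_\infty>3\sqrt S\ge2\sqrt r+\sqrt S$. By \eqref{eq:tail}, the second term is at most
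$$
Cr\,\E\big[\|Z\|_\infty^2;\ \|Z\|_\infty>3\sqrt S\,\big]\le Cr^2Se^{-S/2},
$$
and this also has integral $O(r^2)$.
\end{proof}

Since $\ell_r(n)=V_n(0)\ge V_n(x)$ for every $x$, and since $S(T)=S(0)$, the case $m=n$ of \eqref{eq:lower} gives the lower half of \eqref{eq:mean}. Theorem \ref{thm:mean} is proved.

\section{Asymptotics for the Optimal Thresholds}\label{sec:thresholds}

From now on $r$ is fixed. We need the following form of the theorem of \citet{Dys62}; it follows from \citet[Section 4.3]{AGZ10} by the usual change of time and scale that turns Brownian motion into a bridge. From any initial point $(s_0,\xi)\in[0,1)\times\WW$, the equation
\begin{equation}\label{eq:sde}
dY(s)=\nabla W(1-s,Y(s))\,ds+3^{-1/2}\,d\mathbf B(s),\qquad s_0\le s<1,
\end{equation}
has a unique solution, and the solution stays in $\WW$. Here $\mathbf B$ is standard Brownian motion in $\R^r$ and $W$ is given by \eqref{eq:W}. Moreover, $\sqrt3\,Y$ has the law of the ordered spectrum of a Hermitian Brownian bridge that runs from $\sqrt3\operatorname{diag}(\xi)$ at time $s_0$ to $0$ at time $1$.

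For $0<\alpha<1$ and $\xi\in\WW$, we write
\begin{equation}\label{eq:scaling}
m=\lfloor\alpha n\rfloor,\qquad x=\tfrac12(T-mh)\one+\sqrt T\,\xi .
\end{equation}

\begin{Proposition}[Threshold Asymptotics]\label{prop:thresholds}
Let $\theta_i$ be the optimal threshold determined by $V_m$ at the state $x$ in \eqref{eq:scaling}. Then, locally uniformly on $(0,1)\times\WW$,
$$
\sqrt T\,(\theta_i-1)\longrightarrow\partial_iW(\alpha,\xi)=\frac13\sum_{j\ne i}\frac1{\xi_i-\xi_j}-\frac{\xi_i}\alpha .
$$
\end{Proposition}

\begin{proof}
We consider the functions
$$
v_n(\alpha,\xi)=U_m(x)+\frac{r(r+1)}{12}\log T .
$$
They are concave in $\xi$, and their domains exhaust $(0,1)\times\WW$.

\smallskip\noindent\emph{Local bounds.}
Since $\phi(a)\sim a^2/2$ as $a\to0$, Proposition \ref{prop:upper} gives
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}v_n(\alpha,\xi)\le W(\alpha,\xi)+C,
\end{equation}
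where $C$ depends on neither $\alpha$ nor $\xi$. Now restrict $\alpha$ to a compact subset of $(0,1)$. The same proposition gives $v_n\le C(1+|\xi|)$ wherever $x\in\CC$. Also $S(mh)/T\to\alpha(1-\alpha)/3$, and $x(mh)$ lies outside $\CC$ with exponentially small probability. Proposition \ref{prop:lower} therefore shows that the integral of $v_n(\alpha,\cdot)$ against the density of $\sqrt{S/T}\,Z$ is bounded below.

It follows that $v_n(\alpha,\cdot)$ is bounded in $L^1$ on each compact subset of $\WW$. By concavity, these functions are then locally bounded and locally Lipschitz, uniformly in $n$ and $\alpha$.

\smallskip\noindent\emph{The limit equation.}
Put $D_i(u)=U_m(x+ue_i)-U_m(x)$. Locally uniformly, $D_i$ has Lipschitz constant $O(T^{-1/2})$ on $[0,2]$, and concavity gives $D_i(u)\le CuT^{-1/2}$ for larger $u$. Hence $\theta_i=1+D_i(\theta_i)=1+O(T^{-1/2})$, and \eqref{eq:bellmanU} becomes
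$$
U_{m+1}(x)-U_m(x)=h\sum_i\Big[\int_0^1D_i(u)\,du+\frac12D_i(1)^2+O(T^{-3/2})\Big].
$$
Take $\chi\in C_c^\infty(\WW)$ and let $P_m=\int v_n(m/n,\xi)\chi(\xi)\,d\xi$. By shifting the variable of integration, we get
$$
\int\chi\int_0^1D_i(u)\,du\,d\xi=\int v_n\Big(-\frac{\partial_i\chi}{2\sqrt T}+\frac{\partial_i^2\chi}{6T}\Big)d\xi+O(T^{-3/2}).
$$
The center in \eqref{eq:scaling} drops by $h/2$ when $m$ increases by one. This adds $\frac{h}{2\sqrt T}\sum_i\int v_n\partial_i\chi+O(h^2/T)$ to $P_{m+1}-P_m$, and so the first-order terms cancel. Since $h/T=1/n$, we are left with
\begin{equation}\label{eq:weak}
n(P_{m+1}-P_m)=\int\Big[\frac16v_n\nabla^2\chi+\frac12\chi\sum_i\{\sqrt TD_i(1)\}^2\Big]d\xi+O(T^{-1/2}).
\end{equation}

The right side is bounded. Taking $\chi$ to be an approximate identity and using the spatial Lipschitz bound, we see that the $v_n$ are asymptotically equicontinuous in $(\alpha,\xi)$. Every subsequence thus has a further subsequence that converges locally uniformly to a continuous function $v$. By concavity, the difference quotients $\sqrt TD_i(1)$ converge almost everywhere to $\partial_iv$, and they are locally bounded. Hence \eqref{eq:weak} gives
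\begin{equation}\label{eq:pde}
\partial_\alpha v=\tfrac16\nabla^2v+\tfrac12|\nabla v|^2\qquad\text{on }(0,1)\times\WW
\end{equation}
in the sense of distributions. The last term is locally bounded, so the interior $L^p$ and Schauder estimates for the heat equation show that $v$ is smooth.

\smallskip\noindent\emph{Identification.}
Lemma \ref{lm:sums} shows that $W$ also solves \eqref{eq:pde}. The function $\psi=e^{3(v-W)}$ therefore satisfies
$$
\partial_\alpha\psi=\tfrac16\nabla^2\psi+\nabla W\cdot\nabla\psi,
$$
and it is bounded by \eqref{eq:limsup}. By It\^o's formula, for $0<s_0<1-\epsilon$ we have
$$
\psi(1-s_0,\xi)=\E\big[\psi(\epsilon,Y(1-\epsilon))\mid Y(s_0)=\xi\big].
$$
At time $1-\epsilon$, the corresponding Hermitian bridge is Gaussian with mean $O(\epsilon)$ and with covariance $\epsilon+O(\epsilon^2)$ times the identity. For any two initial points, the total variation distance between these laws tends to zero with $\epsilon$. Hence $\psi$ is constant.

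Every subsequential limit of $v_n$ is thus $W$ plus a constant. When concave functions converge locally uniformly to a smooth function, so do their supergradients. Therefore $\sqrt T(\theta_i-1)=\sqrt TD_i(\theta_i)\to\partial_iW$ locally uniformly, along the full sequence.
\end{proof}

\section{Limit Laws for the Piles}\label{sec:limit}

Let $x^j$ be the state after $j$ observations under the optimal policy, and put
$$
Y_n(s)=T^{-1/2}\big(x^j-\tfrac12jh\one\big),\qquad j=\lfloor ns\rfloor .
$$
The left side of \eqref{eq:dyson} is $\sqrt3\,Y_n+o(1)$. Proposition \ref{prop:thresholds} describes $Y_n$ in the interior of $(0,1)\times\WW$. The next lemma deals with the two ends of the time interval and with the start on $\partial\WW$.

\begin{Lemma}[Growth and Separation]\label{lm:apriori}
For $\epsilon>0$ and $0\le s_0\le1-\epsilon$, one has
\begin{equation}\label{eq:growth}
\E\sup_{s_0\le s\le s_0+\epsilon}\{|Y_n(s)|-|Y_n(s_0)|\}\le C\sqrt\epsilon+o(1).
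\end{equation}
Moreover, there is a constant $K$ such that
\begin{equation}\label{eq:separation}
\E\int_0^{1/2}\sum_{i<r}\frac{ds}{Y_{n,i+1}(s)-Y_{n,i}(s)+KT^{-1/2}}\le C .
\end{equation}
\end{Lemma}

\begin{proof}
We use the notation of Section \ref{sec:upper}, with $K=K(r)\ge K_0$ so large that $|\partial_i\Psi|\le1/2$ whenever all the gaps $d_l$ are at least $K-2$. For step $j+1$ we evaluate everything at $(T-(j+1)h,x^j)$. The slope of $G_i$ is at most $-1/2$, so $G_i$ has a root $\vartheta_i\le2$, and the optimal threshold $\theta_i$ satisfies
$$
\int_0^{\theta_i}G_i(u)\,du\le I_i-\tfrac14(\theta_i-\vartheta_i)^2 .
$$
Let $L_j$ count the selections among the first $j$ observations, and set
$$
\Xi_j=L_j-\sum_ix_i^j-\tfrac12rjh+\Psi(T-jh,x^j).
$$
By Lemma \ref{lm:onestep}, the conditional mean of $(\Xi_{j+1}-\Xi_j)/h$ is at most
$$
-\frac{r^2}{6\tau}+C\tau^{-3/2}-\sum_id_i^{-4}-\sum_i|w_i|^3-\frac14\sum_i(\theta_i-\vartheta_i)^2 .
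$$
On the other hand, $\Xi_0\le C$ and $\Xi_n\ge L_n-rT-C$, so Theorem \ref{thm:mean} gives $\E(\Xi_n-\Xi_0)\ge-\frac16r^2\log T-C$. The logarithms cancel. If $\eta_j$ denotes $\sum_i(|\theta_i-\vartheta_i|+\kappa_i^2)$ at step $j+1$, we conclude that
\begin{equation}\label{eq:energy}
\E\sum_{j<n}h\eta_j^2\le C .
\end{equation}

Let $z_i^j=x_i^j-jh/2+Ki$. Since $\vartheta_i=1+p_i+O(\kappa_i^2)$, the conditional mean of $z_i^{j+1}-z_i^j$ is
\begin{equation}\label{eq:drift}
\tfrac12h(\theta_i^2-1)=h\big\{\tfrac13F_i(z^j)+w(z_i^j)+O(\eta_j+\eta_j^2)\big\}.
\end{equation}
Jumps of $x^j$ of size at most $3$ contribute $O(h)$ to the conditional second moment of the increment. Larger jumps contribute $O(h\eta_j^2)$ to its conditional first absolute moment.

Consider $R(z)=(\epsilon T+|z|^2)^{1/2}$, for which
$$
R(z+\zeta)\le R(z)+\nabla R(z)\cdot\zeta+\min\{|\zeta|^2/\sqrt{\epsilon T},\,2|\zeta|\}.
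$$
We have $\sum z_iF_i=\binom r2$ and $z_iw(z_i)\le0$. Thus $R(z^{j+1})-R(z^j)$ is at most a martingale difference plus a nonnegative term of conditional mean at most $Ch\{(\epsilon T)^{-1/2}+\eta_j+\eta_j^2\}$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the sum of the nonnegative terms over $\epsilon n+O(1)$ steps has mean at most $C\sqrt{\epsilon T}+C$. The maximum of the martingale satisfies the same bound, by Doob's inequality for the small jumps and \eqref{eq:energy} for the large ones. This proves \eqref{eq:growth}.

In particular, $\E\max_j|z^j|\le C\sqrt T$. We now multiply \eqref{eq:drift} by $i$, sum over $i$ and over $j\le n/2$, and take expectations. In this range $|w(z_i^j)|\le C|z^j|/T$, while
$$
\sum_iiF_i=\sum_{i<l}\frac{l-i}{z_l-z_i}\ge\sum_id_i^{-1}.
$$
We obtain $\E\sum_{j\le n/2}h\sum_id_i^{-1}\le C\sqrt T$, which is \eqref{eq:separation}.
\end{proof}

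\subsection*{\sc Convergence of the Positions}

By Proposition \ref{prop:thresholds}, locally uniformly on $(0,1)\times\WW$, a step of the Markov chain $Y_n$ has size $O(T^{-1/2})$, conditional mean $\{\nabla W(1-s,Y_n)+o(1)\}/n$, and conditional covariance $\{\frac13\mathrm{Id}+o(1)\}/n$. These are the conditions of the diffusion approximation theorem for Markov chains \citep[Section 11.2]{SV79}. Since the solution of \eqref{eq:sde} is unique and does not leave $\WW$, the theorem applies after localization. Thus, if $Y_n$ is started from points that converge to $(s_0,\xi)\in(0,1)\times\WW$, it converges up to any time $1-\epsilon$ to the solution of \eqref{eq:sde} from $(s_0,\xi)$. By compactness, the convergence is uniform over compact sets of initial points.

Fix a small $\epsilon>0$, and let $\sigma$ be the first time in $[\epsilon/2,\epsilon]$ at which all the gaps of $Y_n$ are at least $\epsilon^2$. By Lemma \ref{lm:apriori}, with probability at least $1-C\epsilon^{1/4}-o(1)$, the time $\sigma$ exists and $\sup_{s\le\epsilon}|Y_n(s)|\le\epsilon^{1/4}$. On this event $(\sigma,Y_n(\sigma))$ lies in a fixed compact subset of $(0,1)\times\WW$. The Markov property then lets us approximate $Y_n$ on $[\sigma,1-\epsilon]$ by the solution of \eqref{eq:sde} from that point.

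A Hermitian bridge that starts from a matrix $H$ at time $s_0$ can be realized as
$$
\HH(s)+\frac{1-s}{1-s_0}\{H-\HH(s_0)\}.
$$
By Weyl's inequality, its eigenvalues stay within $\|H-\HH(s_0)\|$ of those of $\HH$. In our case this distance tends to zero in probability with $\epsilon$. Finally, $\HH(s)\to0$ as $s\to1$, and \eqref{eq:growth} controls $Y_n$ on $[1-\epsilon,1]$. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain \eqref{eq:dyson}.

\subsection*{\sc Convergence of the Lengths}

The jumps $u$ of pile $i$ add up to $x_i^n$, so $N_i=x_i^n+\sum(1-u)$, where the sum is over those jumps. At each step this sum has conditional mean increment $\frac h2\{1-(\theta_i-1)^2\}$. Hence
$$
N_i=T-R_i+\mathcal M_i,\quad\text{where}\quad R_i=\Big(\frac T2-x_i^n\Big)+\frac h2\sum_{j<n}(\theta_i-1)^2\ge0
$$
and $\mathcal M_i$ is the final value of a martingale that starts at $0$. Theorem \ref{thm:mean} gives $\E\sum R_i=O(\log n)$.

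The compensated jumps with $u>2$ contribute at most $2\E R_i$ to the $L^1$ norm of $\mathcal M_i$, so we may discard them. What remains has bounded increments and predictable quadratic variation
$$
h\sum_{j<n}\int_0^{\theta_i\wedge2}(1-u)^2\,du+O(nh^2)=\frac T3+O\big(1+\sqrt{TR_i}\big).
$$
Two piles never jump at the same step, so the predictable covariations are $O(nh^2)=O(1)$. The martingale central limit theorem now gives the stated limit for \eqref{eq:clt}. This finishes the proof of Theorem \ref{thm:dyson}.

\section{Connections and Open Problems}\label{sec:end}

Several of the ideas used here have close relatives. The substitution $e^{3U}$ is the logarithmic transformation of \citet{Fle78}, and for $r=1$ the diffusion limit is the one that \citet{GS21b} found for Poisson arrivals. In Lemma \ref{lm:flux}, the formula $f=\gamma y_i+b/6$ splits a drift into current and osmotic parts, as in \citet{GM83}. \citet{CCP20} obtain Dyson's Brownian motion from control problems for diffusions in which an inverse-square cost is prescribed. In the selection problem the piles interact only at the scale of a single jump, and the long-range repulsion comes entirely from the optimization.

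There is also a combinatorial relative. \citet{HRS19} show that a \emph{uniformly random} permutation with no decreasing subsequence of length $r+1$ has a traceless Dyson bridge as its scaling limit. The optimal online policy selects a permutation from the same class, with a different law.

Three questions seem natural. The first is whether $\ell_{\lfloor\alpha\sqrt n\rfloor}(n)/n$ converges, which would give an online counterpart of the Logan--Shepp--Vershik--Kerov curve. Theorem \ref{thm:mean} gives two terms of every limit point as $\alpha\to0$, but it does not give convergence.

Second, a diagonal argument shows that the Tracy--Widom limit for the top pile holds when $r$ tends to infinity slowly enough. We do not know whether it holds throughout the range $1\ll r\ll\sqrt n$.

Finally, one can ask, as \citet{AMS16} did for $r=1$, for the least expected time needed to place $N$ values on $r$ piles. Formal inversion of \eqref{eq:mean} suggests that for $N\ge r^2$ the answer is
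$$
\frac{N^2}{2r^2}+\frac N6\log\frac N{r^2}+O(N).
$$
We have not proved this. A proof along the present lines would have to use the number of selections as its clock.

\begin{thebibliography}{99}

\bibitem[Anderson et al.(2010)]{AGZ10}
Anderson, G. W., Guionnet, A. and Zeitouni, O. (2010), \emph{An Introduction to Random Matrices}, Cambridge University Press.

\bibitem[Arlotto et al.(2016)]{AMS16}
Arlotto, A., Mossel, E. and Steele, J. M. (2016), Quickest online selection of an increasing subsequence of specified size, \emph{Random Structures Algorithms} \textbf{49}, 235--252.

\bibitem[Arlotto et al.(2015)]{ANS15}
Arlotto, A., Nguyen, V. V. and Steele, J. M. (2015), Optimal online selection of a monotone subsequence: a central limit theorem, \emph{Stochastic Process. Appl.} \textbf{125}, 3596--3622.

\bibitem[Baik et al.(1999)]{BDJ99}
Baik, J., Deift, P. and Johansson, K. (1999), On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.} \textbf{12}, 1119--1178.

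\bibitem[Borodin et al.(2000)]{BOO00}
Borodin, A., Okounkov, A. and Olshanski, G. (2000), Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} \textbf{13}, 481--515.

\bibitem[Bruss and Delbaen(2004)]{BD04}
Bruss, F. T. and Delbaen, F. (2004), A central limit theorem for the optimal selection process for monotone subsequences of maximum expected length, \emph{Stochastic Process. Appl.} \textbf{114}, 287--311.

\bibitem[Carmona et al.(2020)]{CCP20}
Carmona, R., Cerenzia, M. and Palmer, A. Z. (2020), The Dyson and Coulomb games, \emph{Ann. Henri Poincar\'e} \textbf{21}, 2897--2949.

\bibitem[Crandall et al.(1992)]{CIL92}
Crandall, M. G., Ishii, H. and Lions, P.-L. (1992), User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} \textbf{27}, 1--67.

\bibitem[Dyson(1962)]{Dys62}
Dyson, F. J. (1962), A Brownian-motion model for the eigenvalues of a random matrix, \emph{J. Math. Phys.} \textbf{3}, 1191--1198.

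\bibitem[Fleming(1978)]{Fle78}
Fleming, W. H. (1978), Exit probabilities and optimal stochastic control, \emph{Appl. Math. Optim.} \textbf{4}, 329--346.

\bibitem[Gnedin and Seksenbayev(2021a)]{GS21a}
Gnedin, A. and Seksenbayev, A. (2021a), Asymptotics and renewal approximation in the online selection of increasing subsequence, \emph{Bernoulli} \textbf{27}; arXiv:1904.11213.

\bibitem[Gnedin and Seksenbayev(2021b)]{GS21b}
Gnedin, A. and Seksenbayev, A. (2021b), Diffusion approximations in the online increasing subsequence problem, \emph{Stochastic Process. Appl.} \textbf{139}; arXiv:2001.02249.

\bibitem[Greene(1974)]{Gre74}
Greene, C. (1974), An extension of Schensted's theorem, \emph{Adv. Math.} \textbf{14}, 254--265.

\bibitem[Guerra and Morato(1983)]{GM83}
Guerra, F. and Morato, L. M. (1983), Quantization of dynamical systems and stochastic control theory, \emph{Phys. Rev. D} \textbf{27}, 1774--1786.

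\bibitem[Haagerup and Thorbj{\o}rnsen(2003)]{HT03}
Haagerup, U. and Thorbj{\o}rnsen, S. (2003), Random matrices with complex Gaussian entries, \emph{Expo. Math.} \textbf{21}, 293--337.

\bibitem[Hoffman et al.(2019)]{HRS19}
Hoffman, C., Rizzolo, D. and Slivken, E. (2019), Scaling limits of permutations avoiding long decreasing sequences, arXiv preprint.

\bibitem[Johansson(2001)]{Joh01}
Johansson, K. (2001), Discrete orthogonal polynomial ensembles and the Plancherel measure, \emph{Ann. of Math.} \textbf{153}, 259--296.

\bibitem[Logan and Shepp(1977)]{LS77}
Logan, B. F. and Shepp, L. A. (1977), A variational problem for random Young tableaux, \emph{Adv. Math.} \textbf{26}, 206--222.

\bibitem[Okounkov(2000)]{Oko00}
Okounkov, A. (2000), Random matrices and random permutations, \emph{Int. Math. Res. Not.} \textbf{2000}, 1043--1095.

\bibitem[Samuels and Steele(1981)]{SS81}
Samuels, S. M. and Steele, J. M. (1981), Optimal sequential selection of a monotone sequence from a random sample, \emph{Ann. Probab.} \textbf{9}, 937--947.

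\bibitem[Seksenbayev(2018)]{Sek18}
Seksenbayev, A. (2018), Refined asymptotics in the online selection of an increasing subsequence, arXiv:1808.06300.

\bibitem[Stroock and Varadhan(1979)]{SV79}
Stroock, D. W. and Varadhan, S. R. S. (1979), \emph{Multidimensional Diffusion Processes}, Springer.

\bibitem[Tracy and Widom(1994)]{TW94}
Tracy, C. A. and Widom, H. (1994), Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} \textbf{159}, 151--174.

\bibitem[Vershik and Kerov(1977)]{VK77}
Vershik, A. M. and Kerov, S. V. (1977), Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux, \emph{Soviet Math. Dokl.} \textbf{18}, 527--531.

\end{thebibliography}

\end{document}
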